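\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{float}

\newtheorem{definition}{Definition}[section]
\newtheorem{problem}[definition]{Open Problem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{construction}[definition]{Construction}

\newcommand{\POI}{\mathbf{POI}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MV}{\operatorname{MV}}

\title{Fragile words and the free spectra of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The free spectrum of a finite monoid counts its $n$-ary term functions. For a finite group it is eventually either at most $2^{n^c}$ or at least $2^{2^{cn}}$ for some $c>0$, according to whether or not the group is nilpotent. We show that the picture for groups does not extend to monoids. Some of our words resemble patterns that have been used to build non-finitely related monoids. We obtain: a $20$-element inverse monoid with trivial subgroups and a doubly exponential free spectrum, which disproves a conjecture of Seif; a $379$-element inverse monoid whose free spectrum lies strictly between the two rates above; an exponential lower bound for programs over the $6$-element Brandt monoid, which disproves a conjecture of Tesson and Th\'erien.
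\end{abstract}
\maketitle

\section{Introduction}
Every word in the variables $x_1,\dots,x_n$ defines a \emph{term function} $M^n\to M$ on a monoid $\mathbf{M}$. For finite $\mathbf{M}$, let $f_{\mathbf{M}}(n)$ be the number of these functions, that is, the order of the $n$-generated free monoid in the variety of $\mathbf{M}$. The sequence $f_{\mathbf{M}}$ is the \emph{free spectrum} of $\mathbf{M}$. The monoid is \emph{log-polynomial} if $\log f_{\mathbf{M}}(n)$ is bounded by a polynomial, \emph{sub-log-exponential} if $\log f_{\mathbf{M}}(n)\le 2^{o(n)}$, and \emph{log-exponential} if $\log f_{\mathbf{M}}(n)\ge 2^{cn}$ for some $c>0$ and all large $n$.

Higman \cite{Higman} and Neumann \cite{Neumann} showed that a finite group is log-polynomial if it is nilpotent and log-exponential otherwise. Seif \cite{Seif} took up the corresponding problem for monoids. He proved that a sub-log-exponential monoid has nilpotent subgroups and lies in the pseudovariety $\mathbf{EDA}$, and he conjectured the converse. He verified the conjecture for completely $0$-simple semigroups with an identity adjoined, among them the Brandt monoid $\mathbf{B}_2^1$. Dolinka confirmed it for completely regular monoids \cite{DolinkaCR} and for a class of inverse monoids \cite{DolinkaInv}. To our knowledge the conjecture has remained open, and no finite monoid has been shown to fall in the gap between log-polynomial and log-exponential.

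A parallel question arose in complexity theory, where programs over monoids \cite{BT} take the place of words. Tesson and Th\'erien \cite{TT} conjectured that every finite monoid either is \emph{universal}, meaning that its programs recognise all languages, or has the \emph{polynomial length property}, meaning that each of its programs can be replaced by one of polynomial length. They proved this for groups and for several classes of aperiodic monoids. The monoid $\mathbf{B}_2^1$ is not universal. Kulkarni, Sarma and Sundaresan \cite{KSS} singled it out as an open case, and showed that certain kinds of programs over it can be shortened.

Our method loosely resembles an idea in Glasson's work on finite relatedness \cite{Glasson}, which builds on Steindl \cite{Steindl} and was developed further by O.~Sapir \cite{Sapir}. Glasson uses interlocking word patterns that fall apart as soon as any one variable is deleted, in monoids for which every damaged copy of the pattern is harmless. We count term functions as follows. If each of $t$ words is intact under its own assignment and harmless under the other $t-1$, then their products give $2^t$ different functions. Glasson's nilpotent monoids are too small for this purpose; we work with monoids of partial injections and with different patterns. We prove that:
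\begin{itemize}
\item The monoid of order-preserving partial injections of a $3$-element chain is log-exponential, so Seif's conjecture is false, even for inverse monoids with trivial subgroups (Corollary \ref{cor_seif});
\item There is a finite inverse monoid that is sub-log-exponential but not log-polynomial, so the Higman--Neumann gap fails for monoids (Theorem \ref{thm_intermediate});
\item The monoid of partial translations of a finite group is log-polynomial exactly when the group has prime power order (Corollary \ref{cor_pgroups});
\item The conjecture of Tesson and Th\'erien is false (Corollary \ref{cor_robust}), and $\mathbf{B}_2^1$ is itself a counterexample (Theorem \ref{thm_brandt}).
\end{itemize}
The proofs of Corollary \ref{cor_seif} and Theorem \ref{thm_brandt} are elementary. Theorem \ref{thm_intermediate} relies on two known bounds for matching vector families, which are stated in Theorem \ref{thm_mv}.

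\section{Preliminaries}
\subsection{Words and partial injections}
Let $X_n=\{x_1,\dots,x_n\}$. Words may be empty. An \emph{assignment} $\theta$ of variables to elements of a monoid is extended to words in the usual way, so assigning $1$ to a variable deletes it. Unused variables are allowed, so $f_{\mathbf{M}}$ is non-decreasing.

Partial maps act on the right and are composed from left to right. A monoid of partial injections that is closed under taking inverses is an \emph{inverse monoid}. Its idempotents are identity maps on subsets, and each element of one of its subgroups permutes its own domain.

The pseudovariety $\mathbf{EDA}$ consists of the finite monoids satisfying
\[
(x^\omega y^\omega)^\omega(y^\omega x^\omega)^\omega(x^\omega y^\omega)^\omega\approx(x^\omega y^\omega)^\omega,
\]
where $x^\omega$ is the idempotent power of $x$. This law holds whenever idempotents commute. Seif's conjecture therefore predicts that every finite inverse monoid with nilpotent subgroups is sub-log-exponential.

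\subsection{Fragile families}
The following definition loosely resembles a feature of the patterns in \cite{Glasson}.

\begin{definition}\label{defn_fragile}
Let $\mathbf{M}$ be a finite monoid of partial maps on a set containing a point $p$. Words $\mathbf{w}_1,\dots,\mathbf{w}_t$ form a \emph{fragile family} at $p$ if there are assignments $\theta_1,\dots,\theta_t$ into $\mathbf{M}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\theta_i(\mathbf{w}_i)$ is undefined at $p$ for every $i$;
\item $\theta_j(\mathbf{w}_i)$ fixes $p$ whenever $j\neq i$.
\end{enumerate}
\end{definition}

For $I\subseteq\{1,\dots,t\}$, let $\mathbf{w}_I$ be the product of the words $\mathbf{w}_i$ with $i\in I$, in increasing order of $i$.

\begin{lemma}\label{lemma_count}
In the setting of Definition \ref{defn_fragile}, the map $\theta_j(\mathbf{w}_I)$ is defined at $p$ if and only if $j\notin I$. Hence, if the family involves at most $n$ variables, then $f_{\mathbf{M}}(n)\ge 2^t$.
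\end{lemma}
\begin{proof}
If $j\notin I$ then every factor $\theta_j(\mathbf{w}_i)$ fixes $p$. If $j\in I$ then the factors before $\theta_j(\mathbf{w}_j)$ fix $p$, and $\theta_j(\mathbf{w}_j)$ is undefined there. So $I$ can be recovered from the term function of $\mathbf{w}_I$.
\end{proof}

On a $d$-nilpotent semigroup with an identity adjoined, a term function is determined by its restrictions to sets of $d$ variables, the other variables being deleted. The nilpotent monoids of \cite{Glasson} are therefore log-polynomial, and we have to look elsewhere for large fragile families.

\section{Nested words}

Give each variable $x$ a companion variable $\overline{x}$, and let the companion of $\overline{x}$ be $x$. For a word $\mathbf{w}=z_1\cdots z_r$ put $\overline{\mathbf{w}}=\overline{z_r}\cdots\overline{z_1}$. A companion is an ordinary variable, so these are ordinary monoid words. An assignment $\theta$ into an inverse monoid is \emph{symmetric} if $\theta(\overline{x})=\theta(x)^{-1}$ for every $x$. In that case $\theta(\overline{\mathbf{w}})=\theta(\mathbf{w})^{-1}$ for every word $\mathbf{w}$.

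\begin{definition}
The \emph{nested words} $\mathcal{N}_k=\mathcal{N}_k(x_1,y_1,\dots,x_k,y_k)$ are defined by letting $\mathcal{N}_0$ be empty and
\[
\mathcal{N}_k=\mathcal{N}_{k-1}\,x_k\,\overline{\mathcal{N}_{k-1}}\,y_k\,\mathcal{N}_{k-1}.
\]
\end{definition}

These words will do the job that iterated commutators do in Barrington's theorem \cite{Barrington}, but they need no non-trivial subgroup. All they need is the configuration in Figure \ref{fig_config}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[>=latex]
\node[circle,draw,minimum size=7mm] (p) at (0,0) {$p$};
\node[circle,draw,minimum size=7mm] (m) at (2,0) {};
\node[circle,draw,minimum size=7mm] (q) at (4,0) {$q$};
\path[->] (p) edge node[above] {$a$} (m)
          (m) edge node[above] {$b$} (q)
          (p) edge[loop left] node {$b$} (p)
          (q) edge[loop right] node {$a$} (q);
\end{tikzpicture}
\caption{The configuration on which nested words act.}
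\label{fig_config}
\end{figure}

\begin{lemma}\label{lemma_nested}
Let $a,b$ be partial injections and $p,q$ be points with $pb=p$, $qa=q$ and $pab=q$. Let $\theta$ be a symmetric assignment such that $(\theta(x_j),\theta(y_j))$ is $(1,1)$ or $(a,b)$ for each $j\le k$. If all of these pairs are $(1,1)$ then $\theta(\mathcal{N}_k)=1$. Otherwise $\theta(\mathcal{N}_k)$ maps $p$ to $q$.
\end{lemma}
\begin{proof}
The first statement is clear. We prove the second by induction on $k$; it is vacuous for $k=0$. Let $s=\theta(\mathcal{N}_{k-1})$, so that
\[
\theta(\mathcal{N}_k)=s\,\theta(x_k)\,s^{-1}\,\theta(y_k)\,s.
\]
If the first $k-1$ pairs are $(1,1)$, then $s=1$ and the last pair is $(a,b)$. Thus $\theta(\mathcal{N}_k)=ab$, which maps $p$ to $q$.

Otherwise $ps=q$ by induction. Both possible values of $\theta(x_k)$ fix $q$, and both possible values of $\theta(y_k)$ fix $p$. The five factors therefore send
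\[
p\mapsto q\mapsto q\mapsto p\mapsto p\mapsto q.\qedhere
\]
\end{proof}

So $\mathcal{N}_k$ notices a change in any one pair of variables, and its action at $p$ does not reveal which pairs, or how many, were changed. Compared with the chain words of \cite{Glasson}, the roles of deleted and undeleted variables are exchanged.

\begin{theorem}\label{thm_nested}
Let $\mathbf{M}$ be a finite inverse monoid of partial injections. Suppose there are points $p,q$ and elements $a,b,c\in M$ such that
\begin{enumerate}[label=(\roman*)]
\item $pb=p$, $qa=q$ and $pab=q$;
\item $qc=p$, and $c$ is undefined at $p$.
\end{enumerate}
Then $f_{\mathbf{M}}(8k+1)\ge 2^{2^k}$ for all $k\ge1$. In particular, $\mathbf{M}$ is log-exponential.
\end{theorem}
\begin{proof}
Take variables $x_{j,\varepsilon}$ and $y_{j,\varepsilon}$ for $1\le j\le k$ and $\varepsilon\in\{0,1\}$, their companions, and one more variable $z$. This makes $8k+1$ variables. For $\alpha\in\{0,1\}^k$ let
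\[
\mathbf{w}_\alpha=\mathcal{N}_k(x_{1,\alpha_1},y_{1,\alpha_1},\dots,x_{k,\alpha_k},y_{k,\alpha_k})\cdot z.
\]
For $\beta\in\{0,1\}^k$ let $\theta_\beta$ be the symmetric assignment with $\theta_\beta(z)=c$ and
\[
(\theta_\beta(x_{j,\varepsilon}),\theta_\beta(y_{j,\varepsilon}))=
\begin{cases}
(1,1)&\text{if }\varepsilon=\beta_j,\\
(a,b)&\text{otherwise.}
\end{cases}
\]
By Lemma \ref{lemma_nested} we have $\theta_\alpha(\mathbf{w}_\alpha)=c$, which is undefined at $p$. If $\beta\neq\alpha$, the same lemma shows that $\theta_\beta(\mathbf{w}_\alpha)$ maps $p$ to $qc=p$. Hence the $2^k$ words $\mathbf{w}_\alpha$ form a fragile family, and Lemma \ref{lemma_count} applies.
\end{proof}

Let $\POI_n$ be the inverse monoid of all order-preserving partial injections of the chain $0<1<\dots<n-1$. It has $\binom{2n}{n}$ elements. Its subgroups are trivial, since a finite chain has no non-trivial order-preserving permutation.

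\begin{corollary}\label{cor_seif}
The monoid $\POI_n$ is log-exponential for every $n\ge3$. In particular, the $20$-element monoid $\POI_3$ is a counterexample to Seif's conjecture.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_nested} with $p=0$, $q=2$ and
\[
a=\{0\mapsto1,\ 2\mapsto2\},\qquad b=\{0\mapsto0,\ 1\mapsto2\},\qquad c=\{2\mapsto0\}.\qedhere
\]
\end{proof}

The bound on $n$ is sharp: $\POI_2$ is the Brandt monoid $\mathbf{B}_2^1$, which is sub-log-exponential \cite{Seif}.

\section{Inverse monoids built from groups}

Let $G$ be a finite group. A \emph{partial translation} of $G$ is the restriction of a map $h\mapsto hg$, with $g\in G$, to a subset of $G$. The partial translations form an inverse monoid $\T(G)$ of order $(2^{|G|}-1)|G|+1$. Its group of units is isomorphic to $G$, and all of its subgroups embed in $G$. We first show that fragile families account for essentially the whole free spectrum of $\T(G)$, and then estimate their size.

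\subsection{Fragile families built from matchings}

\begin{definition}
A \emph{matching} of size $t$ over $G$ in $n$ variables consists of words $\mathbf{u}_1,\dots,\mathbf{u}_t$ over $X_n$, assignments $\gamma_1,\dots,\gamma_t\colon X_n\to G$ and elements $g_1,\dots,g_t\in G$ such that
\[
\gamma_j(\mathbf{u}_i)=g_j\iff i=j.
\]
Let $\mu_G(n)$ be the largest size of such a matching.
\end{definition}

The words of a matching induce distinct term functions on $G$, so $\mu_G(n)$ is finite.

\begin{prop}\label{prop_sandwich}
For every finite group $G$ and every $n\ge1$,
\[
f_{\T(G)}(n+1)\ge 2^{\mu_G(n)}\qquad\text{and}\qquad f_{\T(G)}(n)\le (f_G(n)+1)^{n\mu_G(n)+1}.
\]
\end{prop}
\begin{proof}
Take a matching of size $\mu_G(n)$ and a new variable $y$, and put
\[
\mathbf{w}_i=\mathbf{u}_i\,y\,\mathbf{u}_i^{|G|-1}.
\]
Let $\theta_j$ send each $x\in X_n$ to the total translation by $\gamma_j(x)$, and send $y$ to the identity map on $G\setminus\{g_j\}$. Then $\theta_j(\mathbf{w}_i)$ is undefined at the point $1\in G$ exactly when $\gamma_j(\mathbf{u}_i)=g_j$, that is, when $i=j$. Otherwise it maps $1$ to $\gamma_j(\mathbf{u}_i)^{|G|}=1$. The first inequality now follows from Lemma \ref{lemma_count}.

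For the second, let $\mathbf{w}$ be a word over $X_n$. For $x\in X_n$, let $L_x$ be the set of words $\mathbf{u}$ such that $\mathbf{u}x$ is a prefix of $\mathbf{w}$. Consider any assignment $\theta$ into $\T(G)$, and write $\theta(x)$ as the restriction of the translation by $\gamma(x)$ to a set $D_x$. Then $\theta(\mathbf{w})$ is the restriction of the translation by $\gamma(\mathbf{w})$ to
\begin{equation}\label{eqn_domain}
\{h\in G\mid h\,\gamma(L_x)\subseteq D_x\text{ for all }x\in X_n\}.
\end{equation}

Choose $K_x\subseteq L_x$ minimal subject to $\gamma(K_x)=\gamma(L_x)$ for all $\gamma\colon X_n\to G$. By minimality, each $\mathbf{u}\in K_x$ has an assignment $\gamma_{\mathbf{u}}$ with
\[
\gamma_{\mathbf{u}}(\mathbf{u})\notin\gamma_{\mathbf{u}}(K_x\setminus\{\mathbf{u}\}).
\]
The words $\mathbf{u}$, the assignments $\gamma_{\mathbf{u}}$ and the elements $\gamma_{\mathbf{u}}(\mathbf{u})$ form a matching, so $|K_x|\le\mu_G(n)$.

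By (\ref{eqn_domain}), the term function of $\mathbf{w}$ on $\T(G)$ is determined by its term function on $G$ together with, for each $x$, the set of term functions on $G$ induced by the members of $K_x$. There are $f_G(n)$ possibilities for the former, and at most $(f_G(n)+1)^{\mu_G(n)}$ for each of the $n$ sets.
\end{proof}

\subsection{Groups of prime power order}
When only one prime is involved, a standard dimension argument with the Magnus expansion keeps matchings small.

\begin{prop}\label{prop_pgroup}
If $G$ is a finite $p$-group then $\T(G)$ is log-polynomial.
\end{prop}
\begin{proof}
The augmentation ideal $\Delta$ of the group algebra $\mathbb{F}_pG$ is nilpotent, say $\Delta^d=0$. Let $R$ be the free associative $\mathbb{F}_p$-algebra on $\xi_1,\dots,\xi_n$ modulo the monomials of degree $d$, so that $\dim R\le(n+1)^d$. For a word $\mathbf{u}$ over $X_n$, let $E(\mathbf{u})\in R$ be its value under $x_i\mapsto1+\xi_i$.

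For any $\gamma\colon X_n\to G$, the rule $\xi_i\mapsto\gamma(x_i)-1$ defines an algebra homomorphism $\hat\gamma\colon R\to\mathbb{F}_pG$ with $\hat\gamma(E(\mathbf{u}))=\gamma(\mathbf{u})$. Thus $E(\mathbf{u})$ determines the term function of $\mathbf{u}$ on $G$, and $f_G(n)\le p^{(n+1)^d}$.

Given a matching, let $\varphi_j(r)$ be the coefficient of $g_j$ in $\hat\gamma_j(r)$. Then $\varphi_j$ is linear, and $\varphi_j(E(\mathbf{u}_i))$ is $1$ if $i=j$ and $0$ otherwise. So the elements $E(\mathbf{u}_i)$ are linearly independent, and $\mu_G(n)\le(n+1)^d$. Now apply Proposition \ref{prop_sandwich}.
\end{proof}

The maps $\{0\mapsto1\}$ and $\{1\mapsto0\}$ generate a copy of $\mathbf{B}_2^1$ in $\T(\Z_3)$. So $\mathbf{B}_2^1$ is log-polynomial, in agreement with \cite{Seif}.

\subsection{Cyclic groups}
A \emph{matching vector family} of size $t$ in $\Z_m^n$ consists of vectors $u_1,\dots,u_t$ and $v_1,\dots,v_t$ such that $\langle u_i,v_j\rangle=0$ in $\Z_m$ if and only if $i=j$. Let $\MV(m,n)$ be the largest size of such a family. These families are studied in connection with locally decodable codes, and the following bounds are known.

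\begin{theorem}[\cite{Grolmusz}, \cite{BDL}, \cite{GGMT}]\label{thm_mv}
Fix $m\ge2$, and let $r$ be the number of distinct primes dividing $m$.
\begin{enumerate}[label=(\roman*)]
\item If $r\ge2$, there is $c>0$ such that for all large $n$ there is a matching vector family in $\Z_m^n$, with all entries in $\{0,1\}$, of size at least
\[
\exp\bigl(c(\log n)^r/(\log\log n)^{r-1}\bigr).
\]
\item There is $C>0$ such that $\MV(m,n)\le\exp(Cn/\log n)$ for all large $n$.
\end{enumerate}
\end{theorem}

Part (i) is due to Grolmusz \cite{Grolmusz}. He constructs that many subsets of an $n$-element set, whose sizes are divisible by $m$ and whose pairwise intersections have sizes not divisible by $m$. Their characteristic vectors serve as both $u_i$ and $v_i$. Part (ii) was proved by Bhowmick, Dvir and Lovett \cite{BDL} under the polynomial Freiman--Ruzsa conjecture for the groups $\Z_m^n$. That conjecture is now a theorem of Gowers, Green, Manners and Tao \cite{GGMT}, so (ii) holds unconditionally.

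\begin{lemma}\label{lemma_mv}
For $m\ge2$ and $n\ge1$ we have $\MV(m,n)\le\mu_{\Z_m}(n)\le\MV(m,n+1)$.
\end{lemma}
\begin{proof}
Write $\Z_m$ additively. To a word $\mathbf{u}$ associate the vector $u\in\Z_m^n$ counting the occurrences of each variable modulo $m$. To an assignment $\gamma$ associate $v=(\gamma(x_1),\dots,\gamma(x_n))$. Every vector arises in both ways, and $\gamma(\mathbf{u})=\langle u,v\rangle$. So a matching vector family gives a matching with every $g_j=0$. Conversely, a matching gives the matching vector family $(u_i,1)$, $(v_j,-g_j)$ in $\Z_m^{n+1}$.
\end{proof}

\begin{theorem}\label{thm_intermediate}
Let $m$ have $r\ge2$ distinct prime divisors. Then there are $c,C>0$ such that, for all large $n$,
\[
\exp\left(\frac{c(\log n)^r}{(\log\log n)^{r-1}}\right)\le\log f_{\T(\Z_m)}(n)\le\exp\left(\frac{Cn}{\log n}\right).
\]
In particular, the $379$-element inverse monoid $\T(\Z_6)$ is sub-log-exponential but not log-polynomial.
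\end{theorem}
\begin{proof}
Since $f_{\Z_m}(n)=m^n$, Proposition \ref{prop_sandwich} and Lemma \ref{lemma_mv} give, for $n\ge2$,
\begin{equation}\label{eqn_mv}
\MV(m,n-1)\le\log_2f_{\T(\Z_m)}(n)\le\bigl(n\MV(m,n+1)+1\bigr)\log_2(m^n+1).
\end{equation}
Apply Theorem \ref{thm_mv}, absorbing the shifts of $n$ and the factor $O(n^2)$ into the constants. The lower bound exceeds every power of $n$, and the upper bound is $2^{o(n)}$.
\end{proof}

The two bounds are far apart. By (\ref{eqn_mv}), narrowing them is the same problem as narrowing the bounds on matching vector families.

\begin{corollary}\label{cor_pgroups}
For a finite group $G$, the monoid $\T(G)$ is log-polynomial if and only if $G$ has prime power order.
\end{corollary}
\begin{proof}
One direction is Proposition \ref{prop_pgroup}. Suppose that distinct primes $p$ and $q$ divide $|G|$. If $G$ is not nilpotent then it is log-exponential \cite{Higman,Neumann}, and hence so is $\T(G)$. If $G$ is nilpotent then it contains a copy of $\Z_{pq}$, so $\mu_G(n)\ge\MV(pq,n)$ by Lemma \ref{lemma_mv}. The result follows from Proposition \ref{prop_sandwich} and Theorem \ref{thm_mv}(i).
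\end{proof}

The next corollary shows that Seif's conjecture cannot be repaired by changing the condition on subgroups.

\begin{corollary}
There are three finite inverse monoids with the same subgroups, up to isomorphism, of which one is log-polynomial, one is log-exponential, and one is neither.
\end{corollary}
\begin{proof}
The free spectrum of a direct product of two monoids is at least that of each factor and at most the product of the two. So we may take $\T(\Z_2)\times\T(\Z_3)$, $\POI_3\times\Z_6$ and $\T(\Z_6)$. In each case the subgroups are the cyclic groups of order dividing $6$.
\end{proof}

We do not have a characterisation to put in place of Seif's. Our intermediate examples depend on the interaction of two primes, which suggests the following question.

\begin{problem}
Is every finite monoid with trivial subgroups either log-polynomial or log-exponential?
\end{problem}

\section{A short note on programs over monoids}

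A \emph{program} with $n$ inputs over a finite monoid $\mathbf{M}$ is a finite sequence $Q$ of \emph{instructions} $(i,s_0,s_1)$, where $1\le i\le n$ and $s_0,s_1\in M$. Its length is denoted $|Q|$. The instruction $(i,s_0,s_1)$ \emph{reads} input $i$, and its value at $x\in\{0,1\}^n$ is $s_{x_i}$. The product of these values, in order, is $Q(x)$. The program \emph{recognises} $L\subseteq\{0,1\}^n$ if $L=\{x\mid Q(x)\in F\}$ for some $F\subseteq M$.

The monoid $\mathbf{M}$ is \emph{universal} if, for every $n$, every subset of $\{0,1\}^n$ is recognised by a program over $\mathbf{M}$. It has the \emph{polynomial length property} if there is a polynomial $\pi$ such that every subset of $\{0,1\}^n$ recognised by a program over $\mathbf{M}$ is recognised by one of length at most $\pi(n)$. One may also allow larger input alphabets, or require the short program to have the same values as the long one. This only strengthens the properties, so our counterexamples apply to those versions too.

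\begin{lemma}\label{lemma_notuniversal}
A sub-log-exponential monoid is not universal.
\end{lemma}
\begin{proof}
Regard the $n|M|^2$ instructions as variables. Then a program is a word and an input is an assignment. So at most $2^{|M|}f_{\mathbf{M}}(n|M|^2)\le2^{2^{o(n)}}$ subsets of $\{0,1\}^n$ are recognised, which is fewer than $2^{2^n}$ for large $n$.
\end{proof}

Suppose the assignments of a fragile family are indexed by distinct points of $\{0,1\}^n$, and that the value of each variable depends on at most one coordinate of the index. Then each variable can be replaced by an instruction, and each word $\mathbf{w}_I$ becomes a program. Let $F$ be the set of maps defined at $p$. By Lemma \ref{lemma_count}, the set recognised contains an index exactly when that index is not in $I$. Applied to the family in Theorem \ref{thm_nested}, this shows that $\POI_3$ is universal. It also gives the following.

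\begin{corollary}\label{cor_robust}
The monoid $\T(\Z_6)$ is not universal and does not have the polynomial length property. Moreover, there is no finite monoid over which all sets recognised over $\T(\Z_6)$ have programs of polynomial length.
\end{corollary}
\begin{proof}
The monoid is not universal by Theorem \ref{thm_intermediate} and Lemma \ref{lemma_notuniversal}. Take the matching vector family of Theorem \ref{thm_mv}(i), of size $t(n)$, and form the fragile family of Proposition \ref{prop_sandwich} with every $g_j=0$. Index $\theta_j$ by $v_j\in\{0,1\}^n$. Then $\theta_j(x_i)$ depends only on the $i$-th coordinate of $v_j$, and $\theta_j(y)$ is constant. So at least $2^{t(n)}$ subsets of $\{0,1\}^n$ are recognised over $\T(\Z_6)$. Programs of length at most $\pi(n)$ over a fixed finite monoid recognise only $2^{O(\pi(n)\log n)}$ sets, and $t(n)$ exceeds every polynomial.
\end{proof}

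\section{A log-polynomial monoid with long programs}

The counting argument of Corollary \ref{cor_robust} says nothing about $\mathbf{B}_2^1$, which is log-polynomial. We finish by proving directly that it too lacks the polynomial length property.

Write the elements of $\mathbf{B}_2^1=\POI_2$ as $1$, $0$ and $[p,q]=\{p\mapsto q\}$ for $p,q\in\{0,1\}$. Thus $[p,q][p',q']$ is $[p,q']$ if $q=p'$, and is $0$ otherwise. A product equals $1$ only if all of its factors do. All programs in this section are over $\mathbf{B}_2^1$, and $\mathbf{0}$ denotes an all-zero input.

Put $\deg[p,q]=q-p$ and $\deg1=\deg0=0$. For a segment $R$ of a program $Q$, let $\deg_R(x)$ be the sum of the degrees of the values of its instructions at $x$. The instruction $(i,s_0,s_1)$ contributes $\deg s_0+(\deg s_1-\deg s_0)x_i$. Hence $\deg_R$ is an affine function with integer coefficients, and the coefficient of each $x_i$ has absolute value at most $2|Q|$. If $R(x)$ maps $p$ to $q$, then $\deg_R(x)=q-p$.

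\begin{definition}
Let $S\subseteq\{0,1\}^n$ and $y\in\{0,1\}^n$. For inputs $i,j$, possibly equal, let
\[
S_{ij}=\{s\in S\mid s_i=y_i\text{ and }s_j=y_j\}.
\]
We say that $S$ \emph{shields $y$ up to $N$} if, for all $i$ and $j$,
\begin{enumerate}[label=(\roman*)]
\item $S_{ij}$ is non-empty;
\item if a function $\lambda_0+\lambda_1x_1+\dots+\lambda_nx_n$ with integer coefficients and with $|\lambda_1|,\dots,|\lambda_n|\le N$ is constant on $S_{ij}$, then it takes the same value at $y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_shield}
If $S$ shields $y$ up to $2|Q|$ and $Q(s)\neq0$ for all $s\in S$, then $Q(y)\neq0$.
\end{lemma}
\begin{proof}
An instruction reading input $i$ has the same value at $y$ as at a point of $S_{ii}$, so this value is not $0$. List the values at $y$ that differ from $1$, in order, as $[p_1,q_1],\dots,[p_r,q_r]$. It is enough to show that $q_l=p_{l+1}$ for each $l<r$.

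Let $i$ and $j$ be the inputs read by the instructions giving $[p_l,q_l]$ and $[p_{l+1},q_{l+1}]$, and let $R$ be the segment strictly between them. For $s\in S_{ij}$, the non-zero product $Q(s)$ has the factor $[p_l,q_l]\,R(s)\,[p_{l+1},q_{l+1}]$. Hence $\deg_R(s)=p_{l+1}-q_l$ for all $s\in S_{ij}$, and so $\deg_R(y)=p_{l+1}-q_l$. But every instruction of $R$ has value $1$ at $y$, so $\deg_R(y)=0$.
\end{proof}

\begin{lemma}\label{lemma_cube}
Let $Q$ be a program with five inputs such that $Q(\mathbf{0})\neq1$ and $Q(x)\neq0$ for all $x\neq\mathbf{0}$. Then $Q(\mathbf{0})=Q(x)$ for some $x\neq\mathbf{0}$.
\end{lemma}
\begin{proof}
Let $S=\{0,1\}^5\setminus\{\mathbf{0}\}$ and $y=\mathbf{0}$, and let $e_1,\dots,e_5$ be the unit vectors. For distinct $k,l\notin\{i,j\}$, the set $S_{ij}$ contains $e_k$, $e_l$ and $e_k+e_l$. Every affine function $\ell$ satisfies $\ell(\mathbf{0})=\ell(e_k)+\ell(e_l)-\ell(e_k+e_l)$. So $S$ shields $\mathbf{0}$ up to any bound, and Lemma \ref{lemma_shield} gives $Q(\mathbf{0})=[p,q]$ for some $p,q$.

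Consider the first and the last instruction whose value at $\mathbf{0}$ is not $1$, and let them read inputs $i$ and $j$. Let $R$ be the segment before the first and $R'$ the segment after the last. For $x\in S_{ij}$ we have $Q(x)\neq0$, so
\[
Q(x)=[\,p-\deg_R(x),\ q+\deg_{R'}(x)\,].
\]
Thus the values of $\deg_R$ on $S_{ij}$ lie in $\{p-1,p\}$, which is $\{-1,0\}$ or $\{0,1\}$. Also $\deg_R$ is linear, since it vanishes at $\mathbf{0}$. It is therefore non-zero on at most one unit vector in $S_{ij}$, as otherwise it would take the value $\pm2$ on the sum of two of them. The same holds for $\deg_{R'}$. There are at least three unit vectors in $S_{ij}$, so one of them has $Q(x)=[p,q]$.
\end{proof}

We now need a set $S$ that shields $\mathbf{0}$ from short programs but not from long ones. We obtain it from a binary counter, driven by the recursion that defines the Zimin words.

\begin{construction}\label{construction_counter}
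\normalfont Fix $k\ge2$. Take $2k+1$ points $b_1,\dots,b_k,c_1,\dots,c_k,d$ and the $2k+1$ sets
\[
A_l=\{b_l,c_l\},\qquad B_l=\{b_1,\dots,b_{l-1},c_l\},\qquad C=\{c_1,\dots,c_k,d\},
\]
where $1\le l\le k$. Make three disjoint copies of this system, and use the $6k+3$ sets as the names of inputs. Each point $z$ of each copy gives a vector $s(z)\in\{0,1\}^{6k+3}$, whose coordinate at a set $Y$ is $1$ exactly when $z\in Y$. Let $S$ be the set of these vectors.

For each set $Y$, define the instructions $Y^+=(Y,1,[0,1])$ and $Y^-=(Y,1,[1,0])$. In each copy, let $Z_0$ be the empty program and let
\[
Z_l=Z_{l-1}\,A_l^+\,B_l^-\,Z_{l-1}.
\]
Let $W$ be the concatenation of the three programs $Z_k\,C^+$.
\end{construction}

\begin{lemma}\label{lemma_counter}
In Construction \ref{construction_counter},
\begin{enumerate}[label=(\roman*)]
\item $W(\mathbf{0})=1$, and $W(s)=[0,1]$ for all $s\in S$;
\item $S$ shields $\mathbf{0}$ up to any $N<2^{k-1}$.
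\end{enumerate}
\end{lemma}
\begin{proof}
Every instruction has value $1$ at $\mathbf{0}$, and also at $s(z)$ when $z$ belongs to a different copy. Within one copy, induction on $l$ gives $Z_l(s(b_h))=[0,1]$ and $Z_l(s(c_h))=[0,0]$ for $h\le l$, and shows that $Z_l$ has value $1$ at the remaining points. Multiplying the value of $Z_k$ by that of $C^+$ proves (i).

For (ii), take inputs $i$ and $j$ and a copy to which neither belongs. Then $s(z)\in S_{ij}$ for all points $z$ of that copy. Let $\ell$ be an affine function with integer coefficients that is constant on $S_{ij}$, with value $\ell(\mathbf{0})+\kappa$ there. Write $\lambda(Y)$ for its coefficient at $Y$. Evaluating at $s(d)$, $s(c_l)$ and $s(b_l)$ gives
\[
\lambda(C)=\kappa,\qquad\lambda(A_l)+\lambda(B_l)+\lambda(C)=\kappa,\qquad\lambda(A_l)+\sum_{h>l}\lambda(B_h)=\kappa.
\]
Hence $\lambda(B_l)=-\lambda(A_l)$ and $\lambda(A_l)=\kappa+\sum_{h>l}\lambda(A_h)$. By downward induction, $\lambda(A_l)=2^{k-l}\kappa$. As $\kappa$ is an integer, $|\lambda(A_1)|<2^{k-1}$ forces $\kappa=0$.
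\end{proof}

\begin{theorem}\label{thm_brandt}
For every $k\ge2$ there is a subset of $\{0,1\}^{6k+10}$ that is recognised by a program over $\mathbf{B}_2^1$, but by none of length less than $2^{k-2}$. Hence $\mathbf{B}_2^1$ is not universal and does not have the polynomial length property.
\end{theorem}
\begin{proof}
Write an input as $(g,x,h)\in\{0,1\}^2\times\{0,1\}^{6k+3}\times\{0,1\}^5$. Let
\[
P=(g_1,[0,0],[0,1])\ (g_2,[0,0],[1,0])\ W\ (h_1,1,[1,1])\cdots(h_5,1,[1,1]),
\]
where $W$ reads $x$, and let $L$ be the set of inputs at which $P$ is non-zero. The product of the first two values is $[0,0]$ if $g_1=g_2$, and is $0$ otherwise. By Lemma \ref{lemma_counter}(i) we obtain:
\begin{enumerate}[label=(\arabic*)]
\item $(01,\mathbf{0},\mathbf{0})\notin L$;
\item if $g\in\{00,11\}$, then $(g,s,h)\in L$ for all $s\in S$ and all $h$;
\item if $g\in\{00,11\}$, then $(g,\mathbf{0},h)\in L$ if and only if $h=\mathbf{0}$.
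\end{enumerate}

Suppose that a program $Q$ with $|Q|<2^{k-2}$ recognises $L$ by means of a set $F$. Fixing some inputs of $Q$ gives a program of the same length in the others: an instruction reading a fixed input is replaced by one whose two values are equal.

If $Q$ had value $1$ at both $(00,\mathbf{0},\mathbf{0})$ and $(11,\mathbf{0},\mathbf{0})$, then so would each of its instructions. We would then have $Q(01,\mathbf{0},\mathbf{0})=1$ too, contradicting (1) and (3). So we may fix $g\in\{00,11\}$ with $Q(g,\mathbf{0},\mathbf{0})\neq1$.

We claim that $Q(g,\mathbf{0},h)\neq0$ for every $h\neq\mathbf{0}$. If $0\in F$, this follows from (3). If $0\notin F$, then $Q(g,s,h)\neq0$ for all $s\in S$ by (2). Since $2|Q|<2^{k-1}$, the claim then follows from Lemma \ref{lemma_counter}(ii) and Lemma \ref{lemma_shield}, applied with $g$ and $h$ fixed.

Lemma \ref{lemma_cube} now applies to the program $h\mapsto Q(g,\mathbf{0},h)$. It gives some $h\neq\mathbf{0}$ with $Q(g,\mathbf{0},h)=Q(g,\mathbf{0},\mathbf{0})$, which contradicts (3). This proves the lower bound. Finally, $\mathbf{B}_2^1$ embeds in $\T(\Z_3)$, so it is not universal by Proposition \ref{prop_pgroup} and Lemma \ref{lemma_notuniversal}, as was already known \cite{TT}.
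\end{proof}

\end{document}
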